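\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{cite}
\usepackage{enumitem}

\newcommand{\bs}{\boldsymbol}
\newcommand{\A}{\mathrm{A}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\AB}{\mathrm{A}\to\mathrm{B}}
\newcommand{\BA}{\mathrm{B}\to\mathrm{A}}
\newcommand{\x}{\mathrm{x}}
\newcommand{\z}{\mathrm{z}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pto}{\overset{\mathrm{p}}{\to}}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Short Proof of State Evolution for Generalized Orthogonal
Approximate Message-Passing with Sublinear Sparsity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits state evolution of generalized orthogonal approximate
message-passing (GOAMP) for signals with sublinear sparsity. A theorem of
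Takeuchi describes the square error of GOAMP by a scalar recursion when the
sensing matrix is orthogonally invariant. Its proof tracks the joint law of the
errors in all iterations and inverts their Gram matrices. A short proof is
given that follows one iteration at a time. Each product with a Haar matrix
exposes one Gaussian vector. If the input is nearly orthogonal to the vectors
exposed on its side, the output is a data-dependent combination of those on the
other side. The weights never have to be computed, because Talagrand's
transportation inequality places every such combination close to a rescaled
Gaussian vector. The hypotheses are taken in the form in which the original
proof uses them. A counterexample shows that one of them is insufficient as
originally printed.
\end{abstract}

\section{Introduction}
\subsection{Sparse Signal Reconstruction}
\IEEEPARstart{T}{he} problem behind this paper is to estimate a $k$-sparse
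vector $\bs{x}\in\mathbb{R}^{N}$ from $M$ measurements
\begin{equation} \label{measurement}
\bs{y}=g(\bs{z},\bs{w}),\quad \bs{z}=\bs{A}\bs{x}.
\end{equation}
The function $g$ acts element-wise. The sensing matrix $\bs{A}$, the signal
$\bs{x}$, and the noise $\bs{w}$ are independent.

All limits refer to the sublinear sparsity limit, in which $k,M,N\to\infty$
with $\log k/\log N\to\gamma\in[0,1)$ and $M/\{k\log(N/k)\}\to\delta>0$. The
proof of state evolution uses only two consequences of this scaling:
\begin{equation} \label{scaling}
M/N\to0,\quad (\log N)/M\to0.
\end{equation}

\subsection{Message-Passing Algorithms}
Approximate message-passing (AMP)~\cite{Donoho09} and generalized
AMP~\cite{Rangan11} were designed for Gaussian sensing matrices. Orthogonal
AMP (OAMP)~\cite{Ma17}, vector AMP~\cite{Rangan19}, and generalized vector
AMP~\cite{Schniter16} handle orthogonally invariant matrices. When $k$ and $M$
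are proportional to $N$, their errors obey scalar recursions known as state
evolution.

Takeuchi carried this theory over to sublinear sparsity, first for Gaussian
matrices~\cite{Takeuchi24} and then for orthogonally invariant
matrices~\cite{Takeuchi25}. The latter algorithm is generalized OAMP (GOAMP),
and its state evolution~\cite[Theorem~1]{Takeuchi25} is the main theorem of
that paper. The regime has a particular difficulty. The noise entering the
signal denoiser has norm of order $\sqrt{N/M}\to\infty$, while the denoiser is
only assumed to tolerate perturbations whose norm tends to zero.

\subsection{Proofs of State Evolution}
The proof in \cite{Takeuchi25} follows the conditioning
technique~\cite{Bolthausen14,Bayati11,Rangan19,Takeuchi20}. It embeds GOAMP in
an error model with long memory and proves 21 properties of that model by a
simultaneous induction, using ten lemmas. A second induction returns to
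GOAMP. Each error is regressed on all earlier errors, so four Gram matrices
must be shown to have nonsingular limits.

Other routes are known in the proportional regime. Lu~\cite{Lu21} generates a
Haar matrix one direction at a time, and \c{C}akmak \emph{et
al.}~\cite{Cakmak26} use this representation for a finite-sample analysis of
OAMP. Reeves~\cite{Reeves25} couples Lipschitz iterations on a Gaussian matrix
with a Gaussian process. The closest in method is the work of Li and
Wei~\cite{Li22} on spiked Wigner matrices. They expand an AMP iterate in
independent Gaussian vectors with data-dependent weights, control the residual
through inner products with these vectors, and show that the expansion is
nearly Gaussian in Wasserstein distance. None of these results covers GOAMP in
the sublinear sparsity limit.

\subsection{Contributions}
The main contribution is a proof of \cite[Theorem~1]{Takeuchi25} that consists
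of three short lemmas and one induction (Theorem~\ref{theorem_SE}). No lemma
of \cite{Takeuchi25} and no earlier state evolution theorem is used. Two
choices account for the simplification.

First, the induction asserts orthogonality to the underlying Gaussian vectors
rather than to the earlier errors (Lemma~\ref{lemma_Haar}). These vectors are
independent even when the errors are linearly dependent, so no Gram matrix is
inverted. The vectors are generated as in \cite{Lu21} and used in the spirit of
\cite{Li22}.

Second, a Gaussian matrix with a fixed number of columns stays within vanishing
distance of a Gaussian matrix when its columns are mixed by any data-dependent
rotation (Lemma~\ref{lemma_rotation}). This is a matrix version of the
Wasserstein estimate in \cite{Li22}, obtained here in a few lines from
Talagrand's inequality~\cite{Talagrand96}. The current error can therefore be
rotated into the first column, and the whole past becomes independent noise. No
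covariance between iterations is computed.

The printed hypotheses of \cite[Theorem~1]{Takeuchi25} need some repair, since
the literal statement is false (Proposition~\ref{proposition_example}).
Section~\ref{sec_comparison} lists all differences between them and the
hypotheses used here.

\subsection{Organization}
Section~\ref{sec2} recalls GOAMP. Section~\ref{sec3} states the theorem and
compares it with the original, and Section~\ref{sec4} concludes. The complete
proof occupies Appendices~\ref{proof_theorem_SE} and \ref{proof_lemmas}.
Appendix~\ref{proof_example} contains the counterexample.

\subsection{Notation}
The norm $\|\cdot\|$ is Euclidean for vectors and Frobenius for matrices.
Convergence in probability is written $\pto$. For scalars, vectors, and
matrices,
\[
\bs{a}\simeq\bs{b}\quad\text{means}\quad\|\bs{a}-\bs{b}\|\pto0.
\]
A random object is called bounded if its norm is bounded in probability.
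Functions are Borel and act on vectors element-wise, and $\langle\bs{a}\rangle$
is the average of the elements of $\bs{a}$. The probability space is enlarged by
independent randomness whenever needed.

\section{Generalized OAMP} \label{sec2}
\subsection{Modules}
The algorithm below is the modified GOAMP of \cite{Takeuchi25}, with the
divergences of its linear module evaluated. Two modules exchange estimates of
$\bs{x}$ and $\bs{z}$, together with estimates $v$ of their errors.

Let $\lambda_{1},\ldots,\lambda_{M}$ be the eigenvalues of
$N^{-1}\bs{A}\bs{A}^{\T}$. In iteration $t\geq0$, module~A computes
\begin{gather}
\rho_{t}=\frac{v_{\BA}^{\z,t}}{v_{\BA}^{\x,t}},\quad
\xi_{\A,t}=\frac{1}{M}\sum_{m=1}^{M}\frac{\lambda_{m}}{\rho_{t}+\lambda_{m}},\\
\bs{\Delta}_{t}=\bs{A}^{\T}(N\rho_{t}\bs{I}+\bs{A}\bs{A}^{\T})^{-1}
(\bs{z}_{\BA}^{t}-\bs{A}\bs{x}_{\BA}^{t}),
\end{gather}
and sends the messages
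\begin{gather}
\bs{z}_{\AB}^{t}=\frac{\bs{A}(\bs{x}_{\BA}^{t}+\bs{\Delta}_{t})
-\xi_{\A,t}\bs{z}_{\BA}^{t}}{1-\xi_{\A,t}}, \label{A_z}\\
\bs{x}_{\AB}^{t}=\bs{x}_{\BA}^{t}+\frac{N}{M\xi_{\A,t}}\bs{\Delta}_{t},
\label{A_x}\\
v_{\AB}^{\z,t}=\frac{\xi_{\A,t}v_{\BA}^{\z,t}}{1-\xi_{\A,t}},\quad
v_{\AB}^{\x,t}=\frac{N\|\bs{\Delta}_{t}\|^{2}}{M\xi_{\A,t}^{2}}. \label{A_v}
\end{gather}

The outer sub-module of module~B has a denoiser $f_{\B}^{\z}$. Put
$F_{t}(p,z,w;v)=f_{\B}^{\z}(p,g(z,w);v)$ for $t\geq0$. With $F_{t}$ and its
derivatives evaluated at $(\bs{z}_{\AB}^{t},\bs{z},\bs{w};v_{\AB}^{\z,t})$, the
update is
\begin{gather}
\xi_{\B,t}^{\z}=\langle\partial_{p}F_{t}\rangle,\quad
\zeta_{t}=\langle\partial_{z}F_{t}\rangle, \label{B_div}\\
\bs{z}_{\BA}^{t+1}=\frac{F_{t}-\xi_{\B,t}^{\z}\bs{z}_{\AB}^{t}}{\zeta_{t}},\quad
v_{\BA}^{\z,t+1}=\frac{\|\bs{z}_{\BA}^{t+1}\|^{2}}{M}-P, \label{B_z}
\end{gather}
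where $P=\E[\|\bs{x}\|^{2}]$. In the notation of \cite{Takeuchi25},
$\xi_{\A,t}=\xi_{\A,t}^{\z}=1-\xi_{\A,t}^{\x}$ and
$\zeta_{t}=1-\xi_{\B,t}^{\z}-\eta_{\B,t}$.

The inner sub-module of module~B computes from its inputs the signal estimate
$\bs{x}_{\B}^{t+1}=f_{\B}^{\x}(\bs{x}_{\AB}^{t};v_{\AB}^{\x,t})$ and an estimate
$v_{\B}^{\x,t+1}$ of its square error. The denoiser $f_{\B}^{\x}$ may depend on
the dimensions. With $\kappa_{t}=(M/N)\bar{\xi}_{\B,t}^{\x}$ and the constant
$\bar{\xi}_{\B,t}^{\x}$ in (\ref{SE_xi_x}) below, it returns
\begin{gather}
\bs{x}_{\BA}^{t+1}=\frac{\bs{x}_{\B}^{t+1}-\kappa_{t}\bs{x}_{\AB}^{t}}
{1-\kappa_{t}}, \label{B_x}\\
v_{\BA}^{\x,t+1}=\frac{v_{\B}^{\x,t+1}
-\kappa_{t}\bar{\xi}_{\B,t}^{\x}v_{\AB}^{\x,t}}{(1-\kappa_{t})^{2}}.
\label{B_xv}
\end{gather}

If a denominator vanishes or a variance message is not positive, any default
values may be used. The proof shows that the probability of this event tends to
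zero.

\subsection{Initialization}
The inner messages start from $\bs{x}_{\BA}^{0}=\bs{0}$ and $v_{\BA}^{\x,0}=P$.
The outer messages start from (\ref{B_div}) and (\ref{B_z}) for $t=-1$, with
$F_{-1}(p,z,w;v)=f_{\B}^{\z}(0,g(z,w);v)$, $\bs{z}_{\AB}^{-1}=\bs{0}$, and
$v_{\AB}^{\z,-1}=M^{-1}\E[\|\bs{z}\|^{2}]$.

\section{Main Results} \label{sec3}
\subsection{State Evolution}
The number $T$ of iterations is fixed. The assumptions are numbered as in
\cite{Takeuchi25}.

\begin{assumption} \label{assumption_w}
There is a random variable $W$ with $\E[W^{2}]<\infty$ such that
$\langle\phi(\bs{w})\rangle\pto\E[\phi(W)]$ for $\phi(w)=w^{2}$ and for every
bounded Lipschitz $\phi$.
\end{assumption}

\begin{assumption} \label{assumption_x}
The power $P>0$ is a constant and $\|\bs{x}\|^{2}\pto P$.
\end{assumption}

\begin{assumption} \label{assumption_A}
Let $\bs{J}=[\bs{I}_{M},\bs{0}]\in\mathbb{R}^{M\times N}$ and
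$\bs{\Lambda}=\mathrm{diag}\{\bs{\lambda}\}$. Then
$\bs{A}=\sqrt{N}\bs{U}\bs{\Lambda}^{1/2}\bs{J}\bs{V}^{\T}$, where $\bs{U}$,
$\bs{V}$, and $\Theta=(\bs{x},\bs{w},\bs{\lambda})$ are independent and
$\bs{U}$, $\bs{V}$ are Haar orthogonal matrices. The empirical distribution of
$\bs{\lambda}$ converges weakly in probability to the law of a compactly
supported $\Lambda>0$, and $\langle\bs{\lambda}\rangle\to\E[\Lambda]=1$ in mean.
\end{assumption}

The recursion starts from
$\bar{v}_{\AB}^{\z,-1}=\bar{v}_{\BA}^{\x,0}=\bar{v}_{\BA}^{\x,0,0}=P$. For
module~A and $t\geq0$, define
\begin{gather}
\bar{\rho}_{t}=\frac{\bar{v}_{\BA}^{\z,t}}{\bar{v}_{\BA}^{\x,t}},\quad
\bar{\xi}_{\A,t}=\E\left[\frac{\Lambda}{\bar{\rho}_{t}+\Lambda}\right],
\label{SE_first}\\
\bar{v}_{\AB}^{\z,t}=\frac{\bar{\xi}_{\A,t}\bar{v}_{\BA}^{\z,t}}
{1-\bar{\xi}_{\A,t}},\quad
\bar{v}_{\AB}^{\x,t}=\frac{\bar{v}_{\BA}^{\x,t}}{\bar{\xi}_{\A,t}}.
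\label{SE_A}
\end{gather}

For the outer sub-module of module~B, let $(Z,H_{t})$ be a centered Gaussian
pair independent of $W$, with $\E[Z^{2}]=P$, $H_{-1}=-Z$, and
\begin{equation} \label{SE_cov}
\E[H_{t}^{2}]=\bar{v}_{\AB}^{\z,t},\quad
\E[ZH_{t}]=-\frac{\bar{v}_{\BA}^{\x,0,t}}{\bar{v}_{\BA}^{\x,t}}
\bar{v}_{\AB}^{\z,t}
\end{equation}
for $t\geq0$. Put $Z_{t}=Z+H_{t}$. Inside expectations, $F_{t}$ and its
derivatives are evaluated at $(Z_{t},Z,W;\bar{v}_{\AB}^{\z,t})$. For $t\geq-1$,
define $\bar{\xi}_{\B,t}^{\z}=\E[\partial_{p}F_{t}]$,
$\bar{\zeta}_{t}=\E[\partial_{z}F_{t}]$,
$\bar{\eta}_{\B,t}=1-\bar{\xi}_{\B,t}^{\z}-\bar{\zeta}_{t}$, and
\begin{equation} \label{SE_Bz}
\bar{\zeta}_{t}^{2}\bar{v}_{\BA}^{\z,t+1}=\E[(F_{t}-Z)^{2}]
-\E[(\bar{\xi}_{\B,t}^{\z}H_{t}-\bar{\eta}_{\B,t}Z)^{2}].
\end{equation}

For the inner sub-module, let
$\bs{\omega}_{t}\sim\mathcal{N}(\bs{0},M^{-1}\bar{v}_{\AB}^{\x,t}\bs{I}_{N})$ be
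independent of $\bs{x}$, put
$\bar{\bs{f}}_{t}=f_{\B}^{\x}(\bs{x}+\bs{\omega}_{t};\bar{v}_{\AB}^{\x,t})$, and
define
\begin{align}
\bar{v}_{\BA}^{\x,t+1}&=\lim\E[\|\bar{\bs{f}}_{t}-\bs{x}\|^{2}], \label{SE_Bx}\\
\bar{v}_{\BA}^{\x,0,t+1}&=-\lim\E[\bs{x}^{\T}(\bar{\bs{f}}_{t}-\bs{x})],\\
\bar{\xi}_{\B,t}^{\x}&=\lim M^{-1}
\E[\mathrm{div}_{\bs{\omega}_{t}}\bar{\bs{f}}_{t}]. \label{SE_xi_x}
\end{align}

As in \cite{Takeuchi25}, the expected derivatives are understood to obey Stein's
identity~\cite{Stein81}, which here reads
\begin{gather}
\E[(F_{t}-\bar{\xi}_{\B,t}^{\z}Z_{t}-\bar{\zeta}_{t}Z)Z']=0
\quad\text{for }Z'\in\{Z,Z_{t}\}, \label{Stein_z}\\
\lim\E[\bs{\omega}_{t}^{\T}\bar{\bs{f}}_{t}]
=\bar{v}_{\AB}^{\x,t}\bar{\xi}_{\B,t}^{\x}. \label{Stein_x}
\end{gather}
For absolutely continuous functions with integrable derivatives, this is
Gaussian integration by parts. See Remark~\ref{remark_jumps} for functions with
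jumps.

\begin{assumption} \label{assumption_outer}
For $-1\leq t\leq T$, $F_{t}$ is piecewise Lipschitz-continuous in the following
sense. For some $L$ and all $v$ near $\bar{v}_{\AB}^{\z,t}$, we have
$|F_{t}|\leq L(1+|p|+|z|+|w|)$ and
$|\partial_{p}F_{t}|,|\partial_{z}F_{t}|\leq L$. With probability one, these
three functions are continuous at $(Z_{t},Z,W;\bar{v}_{\AB}^{\z,t})$.
\end{assumption}

\begin{assumption} \label{assumption_inner}
For $0\leq t\leq T$, take any
$\bs{\omega}_{t},\bs{\omega}'\sim
\mathcal{N}(\bs{0},M^{-1}\bar{v}_{\AB}^{\x,t}\bs{I}_{N})$ such that $\bs{x}$,
$\bs{\omega}_{t}$, $\bs{\omega}'$ are independent, and any random vector
$\bs{e}\simeq\bs{0}$. Rescale $\bs{\omega}_{t}$ to the empirical variance
$v_{t,N}=N^{-1}\|\bs{x}_{\AB}^{t}-\bs{x}\|^{2}$ by setting
$\bs{\omega}_{t,N}=(Mv_{t,N}/\bar{v}_{\AB}^{\x,t})^{1/2}\bs{\omega}_{t}$, and put
\[
\bs{f}_{t}=f_{\B}^{\x}(\bs{x}+\bs{\omega}_{t,N}+\bs{e};v_{\AB}^{\x,t}).
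\]
\begin{enumerate}[label=(\alph*)]
\item The limits (\ref{SE_Bx})--(\ref{SE_xi_x}) exist.
\item $\|\bar{\bs{f}}_{t}-\bs{x}\|^{2}$ and
$\bs{x}^{\T}(\bar{\bs{f}}_{t}-\bs{x})$ converge in probability to the limits of
their expectations.
\item $\bs{f}_{t}\simeq\bar{\bs{f}}_{t}$.
\item $\bs{\omega}^{\T}\bs{f}_{t}\simeq\E[\bs{\omega}^{\T}\bar{\bs{f}}_{t}]$ for
$\bs{\omega}=\bs{\omega}_{t}$ and, if $t\geq1$, for $\bs{\omega}=\bs{\omega}'$.
\end{enumerate}
\end{assumption}

\begin{assumption} \label{assumption_SE}
Up to iteration $T$, no denominator in the recursion vanishes, including
$\bar{\zeta}_{t}$, and the variances $\bar{v}_{\AB}^{\z,t}$,
$\bar{v}_{\AB}^{\x,t}$, $\bar{v}_{\BA}^{\z,t+1}$, $\bar{v}_{\BA}^{\x,t+1}$ are
positive.
\end{assumption}

\begin{theorem}[{cf.\ \cite[Theorem~1]{Takeuchi25}}] \label{theorem_SE}
Let Assumptions~\ref{assumption_w}--\ref{assumption_SE} hold, and let
$v_{\B}^{\x,t+1}\simeq\|\bs{x}_{\B}^{t+1}-\bs{x}\|^{2}$ for each $t$. Then, for
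all $t\in\{0,\ldots,T\}$,
\[
\|\bs{x}_{\B}^{t+1}-\bs{x}\|^{2}\pto\bar{v}_{\BA}^{\x,t+1}
\]
in the sublinear sparsity limit, where $\bar{v}_{\BA}^{\x,t+1}$ is given by the
recursion (\ref{SE_first})--(\ref{SE_xi_x}).
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{proof_theorem_SE}.
\end{IEEEproof}

\subsection{Comparison with the Original Statement} \label{sec_comparison}
The algorithm, the recursion, and the conclusion are those of
\cite{Takeuchi25}. Assumptions~\ref{assumption_w}--\ref{assumption_A} and
\ref{assumption_SE} follow from their counterparts there. Two hypotheses of
\cite{Takeuchi25} are dropped: the nonlinearity of the outer denoiser, and the
convergence of inner products between denoising errors of different iterations.
The remaining differences are as follows.

\begin{remark}
Piecewise Lipschitz continuity is not formally defined in \cite{Takeuchi25}.
Assumption~\ref{assumption_outer} lists the properties that the original proof
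draws from the term. Continuity in $v$ is used there tacitly, when
$v_{\AB}^{\z,t}$ is replaced by its limit. Some such condition is necessary,
because the recursion sees the denoiser only at $v=\bar{v}_{\AB}^{\z,t}$.
\end{remark}

\begin{remark} \label{remark_jumps}
Stein's identity fails for the pointwise derivative of a function with jumps. Its
use in that form in \cite{Takeuchi25} was pointed out in \cite{Ranasinghe26}. For
such denoisers, as in 1-bit sensing, the barred coefficients must include the
jump terms, so that (\ref{Stein_z}) and (\ref{Stein_x}) hold, and the algorithm
must use consistent estimates of them in place of (\ref{B_div}). The proof below
then applies unchanged.
\end{remark}

\begin{remark}
Conditions (a)--(c) in Assumption~\ref{assumption_inner} are the first three
conditions of \cite[Assumption~5]{Takeuchi25}, restricted to a single iteration.
There $\bs{e}$ is written as $o(1)\bs{c}$ with an arbitrary bounded random vector
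$\bs{c}$. The joint law of $\bs{\omega}_{t,N}$ and $\bs{\omega}_{t}$ is left open
there, and we take the closest coupling, a rescaling. The fourth condition is
printed as
\begin{equation} \label{printed}
\bs{\omega}_{\tau}^{\T}
f_{\B}^{\x}(\bs{x}+\bs{\omega}_{t}+\bs{e};\bar{v}_{\AB}^{\x,t})
\simeq\E[\bs{\omega}_{\tau}^{\T}\bar{\bs{f}}_{t}]
\end{equation}
for jointly Gaussian $\bs{\omega}_{0},\ldots,\bs{\omega}_{t}$. Condition (d)
differs from it in two ways.

First, (d) uses the same perturbed output $\bs{f}_{t}$ as (c). The original proof
also needs this form, for Property~B.3.i of \cite[Theorem~4]{Takeuchi25}, and
Proposition~\ref{proposition_example} shows that (\ref{printed}) is not enough.

Second, one independent copy $\bs{\omega}'$ replaces all earlier
$\bs{\omega}_{\tau}$. The condition is linear in $\bs{\omega}$, so this follows
as soon as one $\bs{\omega}_{\tau}$ is not a multiple of $\bs{\omega}_{t}$. The
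original proof requires all of them to be linearly independent (Property~A.5.i),
so no case that it covers is lost. If all $\bs{\omega}_{\tau}$ are multiples of
$\bs{\omega}_{t}$, the original proof does not apply.
Theorem~\ref{theorem_SE} still does, but the condition on $\bs{\omega}'$ is then
an additional hypothesis.
\end{remark}

\begin{proposition} \label{proposition_example}
There is an instance with $T=1$ that satisfies the hypotheses of
\cite[Theorem~1]{Takeuchi25} as printed, with (\ref{printed}) in place of (d),
for which $\bar{v}_{\BA}^{\x,2}=1$ but $\|\bs{x}_{\B}^{2}-\bs{x}\|^{2}\pto0$.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{proof_example}.
\end{IEEEproof}

\section{Conclusion} \label{sec4}
State evolution of GOAMP has been proved without analyzing the joint law of its
iterations. Up to negligible errors, the past enters a denoiser only through a
fixed number of weights. They can be specified accurately enough with
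$\mathcal{O}(\log N)$ nats, which is negligible against $M$. The long-memory
framework of \cite{Takeuchi25} has been bypassed rather than reproved, and the
verification of Assumption~\ref{assumption_inner} for a given denoiser remains a
separate task.

\appendices

\section{Proof of Theorem~\ref{theorem_SE}} \label{proof_theorem_SE}
\subsection{Overview}
Each product with $\bs{U}$, $\bs{V}$, or their transposes adds a column to one of
four Gaussian matrices. Two properties then alternate. A Haar matrix maps a
vector that is nearly orthogonal to the columns on its input side nearly into the
span of the columns on its output side. An Onsager-corrected module maps a vector
nearly in that span to one nearly orthogonal to the same columns. The first claim
is Lemma~\ref{lemma_Haar}. The second is checked module by module, and the same
computation yields the recursion.

\subsection{Error Model}
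Before the first iteration, $\bs{z}$ is produced by two products:
\begin{equation} \label{model_init}
\bs{b}_{*}=\sqrt{N/M}\,\bs{V}^{\T}\bs{x},\quad
\bs{z}/\sqrt{M}=\bs{U}\bs{m}_{*},
\end{equation}
with $\bs{m}_{*}=\bs{\Lambda}^{1/2}\bs{J}\bs{b}_{*}$. Define the errors
\begin{align*}
\bs{q}_{\z,t}&=(\bs{z}_{\BA}^{t}-\bs{z})/\sqrt{M},&
\bs{q}_{\x,t}&=\bs{x}_{\BA}^{t}-\bs{x},\\
\bs{h}_{\z,t}&=(\bs{z}_{\AB}^{t}-\bs{z})/\sqrt{M},&
\bs{h}_{\x,t}&=\bs{x}_{\AB}^{t}-\bs{x}.
\end{align*}
For $\rho>0$, the bounded functions $D(\lambda)=\lambda/(\rho+\lambda)$ and
$S(\lambda)=\sqrt{\lambda}/(\rho+\lambda)$ satisfy
\begin{equation} \label{DS}
D^{2}+\rho S^{2}=\sqrt{\lambda}\,S=D.
\end{equation}
Write $\rho=\rho_{t}$, $\xi=\xi_{\A,t}$, $\bs{D}=D(\bs{\Lambda})$, and
$\bs{S}=S(\bs{\Lambda})$. Module~A then takes the form
\begin{gather}
\bs{b}_{\z}=\bs{U}^{\T}\bs{q}_{\z,t},\quad
\bs{b}_{\x}=\sqrt{N/M}\,\bs{V}^{\T}\bs{q}_{\x,t}, \label{model_b}\\
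(1-\xi)\bs{m}_{\z}=(\bs{D}-\xi\bs{I})\bs{b}_{\z}+\rho\bs{S}\bs{J}\bs{b}_{\x},
\label{model_mz}\\
\xi\bs{r}=\bs{S}\bs{b}_{\z}-\bs{D}\bs{J}\bs{b}_{\x},\quad
\bs{m}_{\x}=\bs{J}^{\T}\bs{r}+\frac{M}{N}\bs{b}_{\x}, \label{model_mx}\\
\bs{h}_{\z,t}=\bs{U}\bs{m}_{\z},\quad
\bs{h}_{\x,t}=\sqrt{N/M}\,\bs{V}\bs{m}_{\x}, \label{model_h}
\end{gather}
with $v_{\AB}^{\x,t}=\|\bs{r}\|^{2}$. Indeed,
$\bs{z}_{\BA}^{t}-\bs{A}\bs{x}_{\BA}^{t}
=\sqrt{M}\bs{U}(\bs{b}_{\z}-\bs{\Lambda}^{1/2}\bs{J}\bs{b}_{\x})$, so that
$\bs{\Delta}_{t}=\xi\sqrt{M/N}\,\bs{V}\bs{J}^{\T}\bs{r}$, and it remains to
substitute this into (\ref{A_z})--(\ref{A_v}). The Haar matrices enter only
through the products in (\ref{model_init}), (\ref{model_b}), and
(\ref{model_h}).

\subsection{Technical Results}
From now on, a \emph{Gaussian matrix} is a matrix with $n\in\{M,N\}$ rows and a
fixed number of columns whose elements are independent $\mathcal{N}(0,1/M)$
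variables, independent of $\Theta$. Such a matrix satisfies
\begin{equation} \label{isometry}
(M/n)\bs{G}^{\T}\bs{G}\pto\bs{I}.
\end{equation}
The following lemmas are proved in Appendix~\ref{proof_lemmas}.

\begin{lemma} \label{lemma_Haar}
Consider a fixed number of products $\bs{O}_{s}\bs{a}_{s}$, where the matrices
$\bs{O}_{s}\in\{\bs{U},\bs{U}^{\T},\bs{V},\bs{V}^{\T}\}$, of sizes $n_{s}$, come
in a fixed order and $\bs{a}_{s}$ is a function of $\Theta$ and the earlier
products. There are vectors
$\bs{g}_{s}\sim\mathcal{N}(\bs{0},M^{-1}\bs{I}_{n_{s}})$, independent of each
other and of $\Theta$, with the following property. At step $s$, let
$\bs{G}_{\bs{O}}$ have the columns $\{\bs{g}_{j}:j\leq s,\ \bs{O}_{j}=\bs{O}\}$.
If $\bs{a}_{s}$ is bounded and
$\bs{G}_{\bs{O}_{s}^{\T}}^{\T}\bs{a}_{s}\simeq\bs{0}$, then
\begin{equation} \label{span}
\sqrt{n_{s}/M}\,\bs{O}_{s}\bs{a}_{s}\simeq\bs{G}_{\bs{O}_{s}}\bs{c}_{s}
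\end{equation}
for a bounded random vector $\bs{c}_{s}$, with equality for $s=1$. If steps
$j\leq s$ are both of this kind and $\bs{O}_{j}=\bs{O}_{s}$, then
$\bs{c}_{j}^{\T}\bs{c}_{s}\simeq\bs{a}_{j}^{\T}\bs{a}_{s}$.
\end{lemma}

The orthogonality condition is void for a matrix with no columns. Earlier weight
vectors are padded with zeros as columns are added.

\begin{lemma} \label{lemma_rotation}
Let $\bs{G}$ be a Gaussian matrix with $d$ columns, and let $\bs{R}$ be any
random $d\times d$ orthogonal matrix, possibly dependent on $\bs{G}$ and
$\Theta$. There is a Gaussian matrix $\tilde{\bs{G}}$ with
$\bs{G}\bs{R}\simeq\tilde{\bs{G}}$.
\end{lemma}

The last lemma collects two standard laws of large numbers.

\begin{lemma} \label{lemma_LLN}
Let $\bs{G}$ be an $M\times d$ Gaussian matrix.
\begin{enumerate}[label=(\alph*)]
\item If $\phi$ is continuous and $|\phi(\lambda)|\leq L(1+\lambda)$ on
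$[0,\infty)$, then
$\bs{G}^{\T}\phi(\bs{\Lambda})\bs{G}\pto\E[\phi(\Lambda)]\bs{I}$.
\item Let $\bs{Y}\simeq\bs{G}\bs{C}$ for a constant matrix $\bs{C}$, let
$v\pto\bar{v}$, and let $\bs{X}\sim\mathcal{N}(\bs{0},\bs{I}_{d})$ be independent
of $W$. Suppose that $|\phi(\bs{u},w;v')|\leq L(1+\|\bs{u}\|^{2}+w^{2})$ for $v'$
near $\bar{v}$, and that $\phi$ is almost surely continuous at
$(\bs{C}^{\T}\bs{X},W;\bar{v})$. Then, with $\phi$ applied row by row,
\[
\langle\phi(\sqrt{M}\bs{Y},\bs{w};v)\rangle
\pto\E[\phi(\bs{C}^{\T}\bs{X},W;\bar{v})].
\]
\end{enumerate}
\end{lemma}

\subsection{State Evolution}
\subsubsection{Proof by Induction}
Apply Lemma~\ref{lemma_Haar} to the products in the error model, in the order
written. We show that the following hold at the start of iteration~$t$:
\begin{gather}
\bs{G}_{\bs{U}}^{\T}\bs{q}_{\z,t}\simeq\bs{0},\quad
\|\bs{q}_{\z,t}\|^{2}\simeq v_{\BA}^{\z,t}\simeq\bar{v}_{\BA}^{\z,t},
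\label{H_z}\\
\begin{gathered}
\bs{G}_{\bs{V}}^{\T}\bs{q}_{\x,t}\simeq\bs{0},\quad
\|\bs{q}_{\x,t}\|^{2}\simeq v_{\BA}^{\x,t}\simeq\bar{v}_{\BA}^{\x,t},\\
-\bs{x}^{\T}\bs{q}_{\x,t}\simeq\bar{v}_{\BA}^{\x,0,t}.
\end{gathered} \label{H_x}
\end{gather}
Module~A turns them into the statements that, for some random $\bs{C}$ and
$\bs{c}$,
\begin{gather}
\begin{gathered}
M^{-1/2}[\bs{z},\bs{z}_{\AB}^{t}]\simeq\bs{G}_{\bs{U}}\bs{C},\\
\bs{C}^{\T}\bs{C}\simeq\mathrm{Cov}[(Z,Z_{t})],\quad
v_{\AB}^{\z,t}\simeq\bar{v}_{\AB}^{\z,t},
\end{gathered} \label{K_z}\\
\bs{h}_{\x,t}\simeq\bs{G}_{\bs{V}}\bs{c},\quad
\|\bs{c}\|^{2}\simeq v_{\AB}^{\x,t}\simeq\bar{v}_{\AB}^{\x,t}. \label{K_x}
\end{gather}
Module~B turns (\ref{K_z}) into (\ref{H_z}) for $t+1$, and (\ref{K_x}) into
(\ref{H_x}) for $t+1$.

\subsubsection{Initialization}
For $t=0$, (\ref{H_x}) holds because $\bs{q}_{\x,0}=-\bs{x}$ and
$\bs{G}_{\bs{V}}$ has no columns. The orthogonality condition is void for both
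products in (\ref{model_init}). The first gives
$\bs{b}_{*}=\bs{G}_{\bs{V}^{\T}}\bs{c}_{*}$ with $\|\bs{c}_{*}\|^{2}\simeq P$, so
that $\|\bs{m}_{*}\|^{2}\simeq P$ by Lemma~\ref{lemma_LLN}(a). The second then
gives (\ref{K_z}) for $t=-1$, since $\bs{z}_{\AB}^{-1}=\bs{0}$, $Z_{-1}=0$, and
$v_{\AB}^{\z,-1}=P\,\E[\langle\bs{\lambda}\rangle]\to P$. The argument for the
outer sub-module below covers $t=-1$ and yields (\ref{H_z}) for $t=0$.

\subsubsection{Module~A}
Assume (\ref{H_z}) and (\ref{H_x}), and abbreviate $\bar{\rho}_{t}$,
$\bar{\xi}_{\A,t}$, $\bar{v}_{\BA}^{\z,t}$, $\bar{v}_{\BA}^{\x,t}$ to
$\bar{\rho}$, $\bar{\xi}$, $\bar{v}_{\z}$, $\bar{v}_{\x}$.
Lemma~\ref{lemma_Haar} gives $\bs{b}_{\z}\simeq\bs{G}_{\bs{U}^{\T}}\bs{c}_{\z}$
and $\bs{b}_{\x}\simeq\bs{G}_{\bs{V}^{\T}}\bs{c}_{\x}$, with
\[
\|\bs{c}_{\z}\|^{2}\simeq\bar{v}_{\z},\quad
\|\bs{c}_{\x}\|^{2}\simeq\bar{v}_{\x},\quad
\bs{c}_{*}^{\T}\bs{c}_{\x}\simeq-\bar{v}_{\BA}^{\x,0,t}.
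\]
We have $\rho\pto\bar{\rho}>0$, and $D$ and $S$ are continuous in $\rho$
uniformly in $\lambda$. Hence $\xi\pto\bar{\xi}\in(0,1)$, and we may evaluate $D$
and $S$ at $\bar{\rho}$ from now on. With $\bs{G}_{1}=\bs{G}_{\bs{U}^{\T}}$ and
$\bs{G}_{2}=\bs{J}\bs{G}_{\bs{V}^{\T}}$, the error model reads
$\bs{m}_{*}=\bs{\Lambda}^{1/2}\bs{G}_{2}\bs{c}_{*}$ and
\begin{align*}
(1-\bar{\xi})\bs{m}_{\z}&\simeq(\bs{D}-\bar{\xi}\bs{I})\bs{G}_{1}\bs{c}_{\z}
+\bar{\rho}\bs{S}\bs{G}_{2}\bs{c}_{\x},\\
\bar{\xi}\bs{r}&\simeq\bs{S}\bs{G}_{1}\bs{c}_{\z}-\bs{D}\bs{G}_{2}\bs{c}_{\x}.
\end{align*}
All inner products of these vectors are given by Lemma~\ref{lemma_LLN}(a) for the
Gaussian matrix $[\bs{G}_{1},\bs{G}_{2}]$. Since $\E[D]=\bar{\xi}$, we get
$\bs{G}_{1}^{\T}\bs{m}_{\z}\simeq\bs{0}$ and, using (\ref{isometry}),
\[
\bs{G}_{\bs{V}^{\T}}^{\T}\bs{m}_{\x}
=\bs{G}_{2}^{\T}\bs{r}+\frac{M}{N}\bs{G}_{\bs{V}^{\T}}^{\T}\bs{b}_{\x}
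\simeq-\bs{c}_{\x}+\bs{c}_{\x}=\bs{0}.
\]
From (\ref{DS}) and $\bar{v}_{\z}=\bar{\rho}\bar{v}_{\x}$ we get
\begin{align*}
\bar{\xi}^{2}\|\bs{r}\|^{2}
&\simeq\bar{v}_{\x}\E[\bar{\rho}S^{2}+D^{2}]=\bar{v}_{\x}\bar{\xi},\\
(1-\bar{\xi})^{2}\|\bs{m}_{\z}\|^{2}
&\simeq\bar{v}_{\z}\E[(D-\bar{\xi})^{2}+\bar{\rho}S^{2}]
=\bar{v}_{\z}\bar{\xi}(1-\bar{\xi}),\\
(1-\bar{\xi})\bs{m}_{*}^{\T}\bs{m}_{\z}
&\simeq\bar{\rho}\,\E[D]\,\bs{c}_{*}^{\T}\bs{c}_{\x}
\simeq-\bar{\rho}\bar{\xi}\bar{v}_{\BA}^{\x,0,t}.
\end{align*}
Thus the Gram matrix of $(\bs{m}_{*},\bs{m}_{\z})$ tends to the covariance of
$(Z,H_{t})$ in (\ref{SE_cov}). Moreover $(M/N)\bs{b}_{\x}\simeq\bs{0}$, so that
$\|\bs{m}_{\x}\|^{2}\simeq\|\bs{r}\|^{2}\simeq\bar{v}_{\AB}^{\x,t}$.
Lemma~\ref{lemma_Haar} now applies to (\ref{model_h}). Together with
(\ref{A_v}), it gives (\ref{K_z}) and (\ref{K_x}).

\subsubsection{Outer Sub-Module in Module~B}
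Assume (\ref{K_z}). Choose an orthogonal $\bs{R}$ such that $\bs{R}^{\T}\bs{C}$
is upper triangular with a nonnegative diagonal. Since $P>0$, the Gram--Schmidt
formulas for the two columns of $\bs{C}$ show that $\bs{R}^{\T}\bs{C}$ tends to
a constant matrix $\bar{\bs{C}}$. Lemma~\ref{lemma_rotation} gives a Gaussian
matrix $\tilde{\bs{G}}\simeq\bs{G}_{\bs{U}}\bs{R}$, and so
\[
[\tilde{\bs{G}},M^{-1/2}\bs{z},M^{-1/2}\bs{z}_{\AB}^{t}]
\simeq\tilde{\bs{G}}[\bs{I},\bar{\bs{C}}].
\]
We apply Lemma~\ref{lemma_LLN}(b) to this matrix, with
$(Z,Z_{t})^{\T}=\bar{\bs{C}}^{\T}\bs{X}$. By Assumption~\ref{assumption_outer},
the derivatives of $F_{t}$ are admissible test functions, and so is any product
of two factors that are $F_{t}$ or coordinates. The former give
$\xi_{\B,t}^{\z}\pto\bar{\xi}_{\B,t}^{\z}$ and $\zeta_{t}\pto\bar{\zeta}_{t}$.
With $Q=(F_{t}-\bar{\xi}_{\B,t}^{\z}Z_{t})/\bar{\zeta}_{t}-Z$, the latter and
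(\ref{B_z}) then give
\begin{gather*}
\tilde{\bs{G}}^{\T}\bs{q}_{\z,t+1}\pto\E[\bs{X}Q],\quad
\|\bs{q}_{\z,t+1}\|^{2}\pto\E[Q^{2}],\\
v_{\BA}^{\z,t+1}\pto\E[(Z+Q)^{2}]-P.
\end{gather*}

By (\ref{Stein_z}), $\E[QZ]=\E[QZ_{t}]=0$. The vector $\bs{X}$ is a linear
function of $(Z,Z_{t})$ plus a centered vector independent of $(Z,Z_{t},W)$, so
$\E[\bs{X}Q]=\bs{0}$. Hence $\bs{G}_{\bs{U}}^{\T}\bs{q}_{\z,t+1}
\simeq\bs{R}\tilde{\bs{G}}^{\T}\bs{q}_{\z,t+1}\simeq\bs{0}$, and
$v_{\BA}^{\z,t+1}\pto\E[Q^{2}]$. Finally, the two terms in
\[
F_{t}-Z=\bar{\zeta}_{t}Q+(\bar{\xi}_{\B,t}^{\z}H_{t}-\bar{\eta}_{\B,t}Z)
\]
are orthogonal, so (\ref{SE_Bz}) says that $\E[Q^{2}]=\bar{v}_{\BA}^{\z,t+1}$.
This proves (\ref{H_z}) for $t+1$.

\subsubsection{Inner Sub-Module in Module~B}
Assume (\ref{K_x}) and write $\bar{v}=\bar{v}_{\AB}^{\x,t}$. The matrix
$\bs{G}_{\bs{V}}$ has $t+1$ columns. Choose an orthogonal $\bs{R}$ whose first
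column points along $\bs{c}$. Lemma~\ref{lemma_rotation} gives a Gaussian matrix
$\tilde{\bs{G}}=[\tilde{\bs{g}}_{0},\ldots,\tilde{\bs{g}}_{t}]
\simeq\bs{G}_{\bs{V}}\bs{R}$, and so
\begin{equation} \label{first_column}
\bs{h}_{\x,t}\simeq\|\bs{c}\|\tilde{\bs{g}}_{0}.
\end{equation}
Take $\bs{\omega}_{t}=\sqrt{\bar{v}}\,\tilde{\bs{g}}_{0}$ in
Assumption~\ref{assumption_inner}. From
$\|\tilde{\bs{g}}_{0}\|\simeq\sqrt{N/M}$ we get
$\|\bs{h}_{\x,t}\|\simeq\|\bs{c}\|\sqrt{N/M}$. Multiplying this by the bounded
vector $\sqrt{M/N}\,\tilde{\bs{g}}_{0}$ yields
\[
\bs{\omega}_{t,N}=\|\bs{h}_{\x,t}\|\sqrt{M/N}\,\tilde{\bs{g}}_{0}
\simeq\|\bs{c}\|\tilde{\bs{g}}_{0}\simeq\bs{h}_{\x,t}.
\]
Therefore $\bs{x}_{\B}^{t+1}=\bs{f}_{t}$ for
$\bs{e}=\bs{h}_{\x,t}-\bs{\omega}_{t,N}\simeq\bs{0}$. Conditions (b) and (c)
give
\begin{equation} \label{conclusion}
\|\bs{f}_{t}-\bs{x}\|^{2}\simeq\bar{v}_{\BA}^{\x,t+1},\quad
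-\bs{x}^{\T}(\bs{f}_{t}-\bs{x})\simeq\bar{v}_{\BA}^{\x,0,t+1}.
\end{equation}
The first relation is the assertion of the theorem for iteration~$t$.

It remains to close the induction. By (\ref{B_x}),
\begin{equation} \label{q_next}
(1-\kappa_{t})\bs{q}_{\x,t+1}=\bs{f}_{t}-\bs{x}-\kappa_{t}\bs{h}_{\x,t}.
\end{equation}
Here $\kappa_{t}=\mathcal{O}(M/N)$ and $\kappa_{t}\bs{h}_{\x,t}\simeq\bs{0}$. So
(\ref{conclusion}), (\ref{B_xv}), and the consistency of $v_{\B}^{\x,t+1}$ give
the scalar relations in (\ref{H_x}) for $t+1$. For the orthogonality, let
$\bs{u}=(\sqrt{\bar{v}}\,\bar{\xi}_{\B,t}^{\x},0,\ldots,0)^{\T}$. Then
\[
\tilde{\bs{G}}^{\T}\bs{f}_{t}\simeq\bs{u},\quad
\tilde{\bs{G}}^{\T}\bs{x}\simeq\bs{0},\quad
\kappa_{t}\tilde{\bs{G}}^{\T}\bs{h}_{\x,t}\simeq\bs{u}.
\]
The first relation is condition (d), with (\ref{Stein_x}) for column $0$ and with
$\bs{\omega}'=\sqrt{\bar{v}}\,\tilde{\bs{g}}_{j}$ for column $j\geq1$. The second
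holds because $\tilde{\bs{G}}$ is independent of $\bs{x}$. The third follows from
(\ref{first_column}) and (\ref{isometry}). By (\ref{q_next}),
$\bs{G}_{\bs{V}}^{\T}\bs{q}_{\x,t+1}
\simeq\bs{R}\tilde{\bs{G}}^{\T}\bs{q}_{\x,t+1}\simeq\bs{0}$. This proves
(\ref{H_x}) for $t+1$, and with it Theorem~\ref{theorem_SE}.

\section{Proofs of Technical Results} \label{proof_lemmas}
\subsection{Proof of Lemma~\ref{lemma_Haar}}
We construct unit vectors $\bs{u}_{s}$ and $\bs{u}_{s}'=\bs{O}_{s}\bs{u}_{s}$ in
turn. At step $s$ write $\bs{O}=\bs{O}_{s}$ and $n=n_{s}$. Let $\mathcal{I}$ and
$\mathcal{I}'$ be the sets of earlier steps that used $\bs{O}$ and $\bs{O}^{\T}$,
respectively. We already know $\bs{O}\bs{u}_{j}=\bs{u}_{j}'$ for
$j\in\mathcal{I}$ and $\bs{O}\bs{u}_{j}'=\bs{u}_{j}$ for $j\in\mathcal{I}'$. Let
$\mathcal{E}$ be the span of
$\{\bs{u}_{j}\}_{j\in\mathcal{I}}\cup\{\bs{u}_{j}'\}_{j\in\mathcal{I}'}$. Choose a
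unit vector $\bs{u}_{s}\perp\mathcal{E}$ with
$\bs{a}_{s}\in\mathcal{E}+\mathbb{R}\bs{u}_{s}$, by any fixed rule if
$\bs{a}_{s}\in\mathcal{E}$. Then $\bs{u}_{s}'\perp\bs{O}\mathcal{E}$, so the
spanning vectors stay orthonormal on both sides. Expanding $\bs{a}_{s}$ in them
gives
\begin{equation} \label{expansion}
\bs{O}\bs{a}_{s}
=\sum_{j\in\mathcal{I}\cup\{s\}}(\bs{a}_{s}^{\T}\bs{u}_{j})\bs{u}_{j}'
+\sum_{j\in\mathcal{I}'}(\bs{a}_{s}^{\T}\bs{u}_{j}')\bs{u}_{j}.
\end{equation}

Given $\Theta$ and everything constructed before step $s$, the restriction of
$\bs{O}$ to $\mathcal{E}^{\perp}$ is a uniformly distributed isometry onto
$(\bs{O}\mathcal{E})^{\perp}$, independent of the other Haar matrix. This holds
at the start. It persists because $\bs{u}_{s}$ is determined by the past, and a
uniform isometry conditioned on the image of one vector is uniform on the
orthogonal complement. In particular, $\bs{u}_{s}'$ is conditionally uniform on
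the unit sphere of $(\bs{O}\mathcal{E})^{\perp}$. Put
\[
\bs{g}_{s}=M^{-1/2}(\chi\bs{u}_{s}'+\bs{\nu}),
\]
where $\chi$ is a fresh chi variable with $n-\dim\mathcal{E}$ degrees of freedom
and $\bs{\nu}$ is a fresh standard Gaussian vector in $\bs{O}\mathcal{E}$. Then
$\bs{g}_{s}\sim\mathcal{N}(\bs{0},M^{-1}\bs{I}_{n})$ independently of the past.
As $\dim\mathcal{E}<s$, both $\chi-\sqrt{n}$ and $\bs{\nu}$ are bounded. Hence
$\bs{g}_{s}\simeq\sqrt{n/M}\,\bs{u}_{s}'$.

For bounded $\bs{a}_{s}$, (\ref{expansion}) now gives
\[
\sqrt{n/M}\,\bs{O}\bs{a}_{s}
\simeq\sum_{j\in\mathcal{I}\cup\{s\}}(\bs{a}_{s}^{\T}\bs{u}_{j})\bs{g}_{j}
+\sum_{j\in\mathcal{I}'}(\bs{a}_{s}^{\T}\bs{g}_{j})\bs{u}_{j}.
\]
The last sum has norm $\|\bs{G}_{\bs{O}^{\T}}^{\T}\bs{a}_{s}\|\pto0$, which
proves (\ref{span}). For $s=1$ we have $\bs{\nu}=\bs{0}$, so
$\bs{O}\bs{a}_{1}$ is an exact multiple of $\bs{g}_{1}$. The claim on inner
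products follows on multiplying (\ref{span}) by $\sqrt{M/n}\leq1$ and using
(\ref{isometry}).

\subsection{Proof of Lemma~\ref{lemma_rotation}}
Talagrand's inequality~\cite{Talagrand96} states that, in any dimension, a
probability measure $\mu$ and $\nu=\mathcal{N}(\bs{0},\sigma^{2}\bs{I})$ have a
coupling with mean square distance at most $2\sigma^{2}\mathrm{KL}(\mu\|\nu)$,
where $\mathrm{KL}$ is the relative entropy in nats.

By the volume bound, the $d\times d$ orthogonal matrices contain a $1/N$-net
$\bs{R}_{1},\ldots,\bs{R}_{K}$ in operator norm with $K\leq(3N)^{d^{2}}$. Let
$\hat{\bs{R}}$ be a point of the net nearest to $\bs{R}$. Then
$\|\bs{G}\bs{R}-\bs{G}\hat{\bs{R}}\|\leq\|\bs{G}\|/N\pto0$. Let $\nu$ be the law
of $\bs{G}$. Each $\bs{G}\bs{R}_{i}$ has law $\nu$ given $\Theta$, so for every
Borel set $\mathcal{B}$,
\[
\mathbb{P}(\bs{G}\hat{\bs{R}}\in\mathcal{B}\,|\,\Theta)
\leq\sum_{i=1}^{K}\mathbb{P}(\bs{G}\bs{R}_{i}\in\mathcal{B}\,|\,\Theta)
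=K\nu(\mathcal{B}).
\]
The conditional law of $\bs{G}\hat{\bs{R}}$ thus has relative entropy at most
$\log K$ with respect to $\nu$. Draw $\tilde{\bs{G}}$ from an optimal coupling of
these two laws, which can be chosen measurably in
$\Theta$~\cite[Corollary~5.22]{Villani09}. Its conditional law is $\nu$, so it is
a Gaussian matrix. By Talagrand's inequality and (\ref{scaling}),
\[
\E[\|\bs{G}\hat{\bs{R}}-\tilde{\bs{G}}\|^{2}]
\leq\frac{2d^{2}\log(3N)}{M}\to0.
\]

\subsection{Proof of Lemma~\ref{lemma_LLN}}
(a) Suppose first that $\phi$ is bounded. Given $\bs{\lambda}$, the matrix has
mean $\langle\phi(\bs{\lambda})\rangle\bs{I}$ and its elements have variance
$\mathcal{O}(1/M)$, so the claim holds. In general, take a constant
$K\geq\Lambda$ and replace $\phi(\lambda)$ by $\phi(\min\{\lambda,2K\})$. The
conditional mean absolute change of each element is at most a constant times
\[
\langle(\bs{\lambda}-K)_{+}\rangle
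=\langle\bs{\lambda}\rangle-\langle\min\{\bs{\lambda},K\}\rangle\pto0.
\]

(b) Let $\mu_{M}$ be the empirical distribution of the rows of
$[\sqrt{M}\bs{Y},\bs{w},v\bs{1}]$, and let $\mu$ be the law of
$(\bs{C}^{\T}\bs{X},W,\bar{v})$. For a bounded Lipschitz test function, replacing
$(\bs{Y},v)$ by $(\bs{G}\bs{C},\bar{v})$ changes the average by a quantity
$\simeq0$. The new average has variance $\mathcal{O}(1/M)$ given $\bs{w}$, and
its conditional mean converges by Assumption~\ref{assumption_w}. The second
moment of $\mu_{M}$ also converges to that of $\mu$, by (\ref{isometry}) and
Assumption~\ref{assumption_w}. So every subsequence has a further subsequence
along which, almost surely, $\mu_{M}\to\mu$ weakly with convergence of the second
moment. Along it the squared norm, and hence $\phi$, is uniformly integrable. The
continuous mapping theorem finishes the proof.

\section{Proof of Proposition~\ref{proposition_example}} \label{proof_example}
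Let all nonzero elements of $\bs{x}$ equal $k^{-1/2}$, on a uniformly random
support. Let $\bs{\Lambda}=\bs{I}$, let $\bs{y}=\bs{z}+\bs{w}$ with standard
Gaussian $\bs{w}$, and take
\begin{align*}
f_{\B}^{\z}(p,y;v)&=y+\sin p,\\
f_{\B}^{\x}(u;v)&=s(u)-2(M/N)\,u\,1(v\neq2),
\end{align*}
where $s(u)=\mathrm{sgn}(u)(|u|-2k^{-1/2})_{+}$ and $1(\cdot)$ is the indicator.
Choose $\delta>400/(1-\gamma)$, $v_{\B}^{\x,1}=1$, and $v_{\B}^{\x,2}=1/N$. A
vector with law $\mathcal{N}(\bs{0},2M^{-1}\bs{I}_{N})$ then has all elements
below $k^{-1/2}/10$ in magnitude with probability tending to one, and each
element exceeds $k^{-1/2}$ with probability $\mathcal{O}(N^{-100})$. For $t=0,1$
the recursion therefore gives $\bar{v}_{\AB}^{\x,t}=2$, $Z_{t}=0$,
$\bar{\xi}_{\B,t}^{\x}=0$, and
$\bar{v}_{\AB}^{\z,t}=\bar{v}_{\BA}^{\z,t+1}=\bar{v}_{\BA}^{\x,t+1}=1$.

For $\bs{\Lambda}=\bs{I}$, module~A reduces to
$\bs{z}_{\AB}^{t}=\bs{A}\bs{x}_{\BA}^{t}$ and
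\[
\bs{x}_{\AB}^{t}=\bs{x}_{\BA}^{t}
+M^{-1}\bs{A}^{\T}(\bs{z}_{\BA}^{t}-\bs{A}\bs{x}_{\BA}^{t}).
\]
Thus $\bs{z}_{\BA}^{0}=\bs{z}_{\BA}^{1}=\bs{y}$,
$\bs{x}_{\AB}^{0}=\bs{A}^{\T}\bs{y}/M$, and
$v_{\AB}^{\x,0}=\|\bs{y}\|^{2}/M\neq2$ almost surely. By orthogonal invariance,
$\bs{x}_{\AB}^{0}=\alpha\bs{x}+\bs{n}$, where $\alpha=\bs{z}^{\T}\bs{y}/M\pto1$,
the direction of $\bs{n}$ is uniform in $\bs{x}^{\perp}$, and
$(M/N)\|\bs{n}\|^{2}\pto2$. With probability tending to one, all elements of
$\bs{n}$ are below $k^{-1/2}/10$, and then $s(\bs{x}_{\AB}^{0})=\bs{0}$. On this
event $\bs{x}_{\BA}^{1}=-2\bs{A}^{\T}\bs{y}/N$ and
$\bs{A}\bs{x}_{\BA}^{1}=-2\bs{y}$, so that
\[
\bs{x}_{\AB}^{1}=(3-2M/N)(\alpha\bs{x}+\bs{n}).
\]
The restriction of $\bs{n}$ to the support of $\bs{x}$ has squared norm of order
$k/M\to0$, and the linear term in $f_{\B}^{\x}$ contributes a vector of norm of
order $\sqrt{M/N}$. Hence $\bs{x}_{\B}^{2}\simeq3\bs{x}-2\bs{x}=\bs{x}$. Both
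variance estimates are consistent.

It remains to check the printed conditions on the inner denoiser. With
probability tending to one, $\bar{\bs{f}}_{t}=\bs{0}$ and all elements of
$\bs{\omega}_{\tau}$ and $\bs{\omega}_{t,N}$ are below $k^{-1/2}/2$. For any such
vector $\bs{\omega}$,
\[
|s(x_{i}+\omega_{i}+e_{i})|\leq|e_{i}|\,1(|e_{i}|>k^{-1/2}/2).
\]
This gives (c), and bounds the magnitude of the left-hand side of
(\ref{printed}) by $\|\bs{e}\|^{2}\pto0$. By the Gaussian tail bound above,
$\bar{\bs{f}}_{t}$ contributes nothing to the limits of the expectations in
\cite[Assumption~5]{Takeuchi25}. Thus all of its conditions hold as printed.

\end{document}
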